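# Peller's question on power bounded operators via roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pisier proved that $M_2(\mathbb N)\ne M_3(\mathbb N)$, and deduced that a Hankel Schur multiplier $(\varphi(i+j))$ need not come from a coefficient $\varphi(k)=\langle T^k\xi,\eta\rangle$ of a power bounded operator. We prove his theorem in half a page, for an explicit $\varphi$, using only the orthogonality of roots of unity and the Cauchy–Schwarz inequality. His quantitative lower bound comes out of the same computation, and $\varphi$ is also a completely bounded multiplier of $H^1$ which is not shift-bounded. A second, independent argument shows that $M_d(\mathbb N)\ne M_{d+1}(\mathbb N)$ for every $d$, as he conjectured.

## §0. Introduction

This note concerns two norms compared by Peller in [Pe1]. For a polynomial $P=\sum a_kz^k$ and $c\ge1$, put
$$|||P|||_c=\sup\Big\{\|P(T)\| : T\in B(\ell_2),\ \sup_k\|T^k\|\le c\Big\},$$
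$$\|P\|_{\mathcal L}=\inf\Big\{\|A\|_{\ell_1\check\otimes\ell_1} : \sum_{i+j=k}A_{ij}=a_k\ \text{ for all }k\Big\}.$$
The first is dominated by a multiple of the second, and Peller asked whether they are equivalent for some $c$. Pisier [P2] showed that they are not. His main theorem says that a function $\varphi$ on $\mathbb N=\{0,1,2,\dots\}$ may admit a factorization
$$\varphi(i+j)=\xi_i\,\eta_j\qquad(i,j\ge0)\tag{0.1}$$
without admitting one of the form
$$\varphi(i+k+j)=\xi_i\,T_k\,\eta_j\qquad(i,k,j\ge0).\tag{0.2}$$
Here $(\xi_i)$, $(T_k)$ and $(\eta_j)$ are bounded sequences of linear forms, operators and vectors, respectively, on a Hilbert space. The functions satisfying (0.1) form the space $M_2(\mathbb N)$, and those satisfying (0.2) form $M_3(\mathbb N)$.

The proof in [P2], which is the only earlier one we know, passes through the Hardy space $H^1$. The factorization $H^1=H^2\cdot H^2$ turns (0.2) into a maximal inequality, called shift-boundedness. A de la Vallée Poussin kernel then isolates the blocks of a lacunary series, and Bernstein's inequality bounds their maximal function from below. This shows that the norms of the two spaces are inequivalent, so that the spaces differ.

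We keep two ingredients of that proof. One is Pisier's idea of placing rotated Dirichlet kernels at lacunary positions. The other is the standard way of checking (0.1), by cutting the matrix along its diagonal (see [Bo], and [Pe2] for a more general sufficient condition). All the steps listed in the previous paragraph are replaced by one observation. If the blocks run twice through the powers of the $n$-th roots of unity, then their $n\times n$ Hankel matrices have rank one and are mutually orthogonal. In (0.2) they must all share the same $\xi_i$ and $\eta_j$, and Parseval's identity forces $\sup_k\|T_k\|$ to be large. This is carried out in §2.

Pisier also conjectured that the analogous spaces $M_d(\mathbb N)$, defined with $d$ factors, are all distinct. He pointed out that this would settle another question of Peller, namely whether the norms $|||\ |||_c$, $c>1$, are mutually equivalent. He also noted that the operator valued version of the conjecture follows from the work of Kalton and Le Merdy [KLM]. We prove the conjecture itself in §3; we know of no earlier proof. Nothing in §2 depends on §3.

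## §1. Notation and background

Let $I$ be a set and $F\colon I^d\to\mathbb C$. Consider the factorizations
$$F(a_1,\dots,a_d)=\zeta_1(a_1)\cdots\zeta_d(a_d),\qquad \zeta_r\colon I\to B(H_r,H_{r-1}),$$
where the $H_r$ are Hilbert spaces and $H_0=H_d=\mathbb C$. Let $\|F\|_{(d)}$ be the infimum of $\prod_r\sup_a\|\zeta_r(a)\|$ over all of them. For $\varphi\colon\mathbb N\to\mathbb C$ put
$$\|\varphi\|_{M_d}=\big\|(t_1,\dots,t_d)\mapsto\varphi(t_1+\dots+t_d)\big\|_{(d)}.$$
The functions of finite norm form a Banach space $M_d(\mathbb N)$, and the inclusion $M_{d+1}(\mathbb N)\subset M_d(\mathbb N)$ is contractive [P2, §1].

The proof of the main theorem needs only this definition. To draw its consequences we use three known facts. First, by Grothendieck's inequality, there is an absolute constant $K$ such that
$$\Big|\sum a_k\varphi(k)\Big|\le K\|\varphi\|_{M_2}\Big\|\sum a_kz^k\Big\|_{\mathcal L}.\tag{1.1}$$
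Secondly, $\varphi\in M_2(\mathbb N)$ if and only if the multiplier $M_\varphi\colon z^k\mapsto\varphi(k)z^k$ is completely bounded on $H^1$ [P1, Theorem 6.2]. The third fact is used only in Corollary 3.2.

**Theorem 1.1** (Pisier; [P2, Theorem 1.1], see also [P3]). *If $|||\ |||_\theta$ and $|||\ |||_c$ are equivalent for some $1\le\theta<c$, then $M_d(\mathbb N)=M_{2d}(\mathbb N)$ for some $d\ge1$.*

In [P2] the hypothesis is stated as the equality of the duals of these two normed spaces.

Finally, following [P2], we call $M_\varphi$ *shift-bounded* if $\sup_{k\ge0}|M_\varphi(z^kx)|$ is integrable on the unit circle for every $x\in H^1$.

## §2. Main results

For an integer $p\ge1$, let $n$ be the power of $2$ such that $n\le p<2n$, and put $\omega_p=\exp(2\pi\sqrt{-1}\,p/n)$. As $p$ runs through $[n,2n)$, the number $\omega_p$ runs once through the $n$-th roots of unity. Define
$$\varphi(2^p+l)=\frac{\omega_p^{\,l}}{\sqrt n}\qquad(p\ge1,\ \ 0\le l<2n),\tag{2.1}$$
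and let $\varphi=0$ elsewhere. Since $2n\le2p\le2^p$, the $p$-th block lies in $[2^p,2^{p+1})$.

**Theorem 2.1.** *The function $\varphi$ belongs to $M_2(\mathbb N)$ and not to $M_3(\mathbb N)$. Moreover, if $n$ is a power of $2$ and $\varphi_n=\varphi\,1_{[0,4^n)}$, then*
$$\|\varphi_n\|_{M_2}\le4\qquad\text{and}\qquad\|\varphi_n\|_{M_3}\ge\sqrt n.$$

**Corollary 2.2.** *The function $\varphi$ is not a coefficient of a power bounded operator on a Hilbert space. The norm $\|\ \|_{\mathcal L}$ is equivalent to no operator algebra norm, and in particular to none of the norms $|||\ |||_c$.*

**Proof.** A coefficient of a power bounded $T$ satisfies (0.2), because $T^{i+k+j}=T^iT^kT^j$. This gives the first assertion.

Suppose that $u$ is a homomorphism from the polynomials into $B(H)$ with $\|u(P)\|$ equivalent to $\|P\|_{\mathcal L}$. By (1.1) and Hahn–Banach, there is a bounded linear form $f$ on $B(H)$ with $f(u(z^k))=\varphi(k)$. By the GNS construction, $f=\langle\rho(\cdot)\eta,\xi\rangle$ for some $*$-representation $\rho$. The operators $T_k=\rho(u(z^k))$ are uniformly bounded, since $\|z^k\|_{\mathcal L}\le1$. Then $\varphi(i+k+j)=\langle T_iT_kT_j\eta,\xi\rangle$ is a factorization (0.2), which is impossible. ∎

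**Proof of Theorem 2.1.** *Two factors.* The sum of $|\varphi|^2$ over each block is $2$, and an interval $[i,2i]$ meets at most two blocks. Hence the vectors
$$u_i=\sum_{j\le i}\varphi(i+j)e_j,\qquad v_j=\sum_{i<j}\varphi(i+j)e_i$$
have norm at most $2$ in $\ell_2$. The rows $\xi_i=(u_i,2e_i)$ and the columns $\eta_j=(e_j,v_j/2)$ satisfy (0.1), so $\|\varphi\|_{M_2}\le\sqrt8\cdot\sqrt2=4$.

*Three factors.* Suppose that (0.2) holds with $\|\xi_i\|\le1$, $\|\eta_j\|\le1$ and $\|T_k\|\le C$. Fix a power of two $n$, and for $n\le p<2n$ put
$$x_p=\sum_{i=0}^{n-1}\omega_p^{-i}\xi_i,\qquad y_p=\sum_{j=0}^{n-1}\omega_p^{-j}\eta_j.$$
By (2.1),
$$x_p\,T_{2^p}\,y_p=\sum_{i,j=0}^{n-1}\omega_p^{-i-j}\varphi(2^p+i+j)=n^{3/2}.$$
By the orthogonality of roots of unity, $\sum_p\|x_p\|^2=n\sum_{i<n}\|\xi_i\|^2\le n^2$, and likewise $\sum_p\|y_p\|^2\le n^2$. Summing over the $n$ values of $p$ and using Cauchy–Schwarz, we get
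$$n^{5/2}\le C\sum_p\|x_p\|\,\|y_p\|\le Cn^2.$$
Thus $C\ge\sqrt n$. Since $n$ is arbitrary, $\varphi\notin M_3(\mathbb N)$.

Both estimates apply to $\varphi_n$, because the first uses only upper bounds on $|\varphi|$ and the second uses only the values of $\varphi$ on $[0,4^n)$. ∎

**Remark.** Let $\|\psi\|_{[d]}=\sup\{\|\chi\psi\|_{M_d}:\|\chi\|_\infty\le1\}$. Theorem 2.8 of [P2] states that the largest ratio $\|\psi\|_{[3]}/\|\psi\|_{[2]}$, for $\psi$ supported in $[0,2^q]$, is of order $\sqrt q$. Its substantial half is the lower bound, and the proof above contains it. Indeed, the first step gives $\|\varphi_n\|_{[2]}\le4$. For $q\ge2$, the largest power of two $n\le q/2$ therefore gives a ratio of at least $\sqrt q/8$.

Although we have not needed shift-boundedness, the same example recovers Pisier's statement about it.

**Proposition 2.3.** *The multiplier $M_\varphi$ is completely bounded on $H^1$ and is not shift-bounded.*

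**Proof.** The first assertion holds because $\varphi\in M_2(\mathbb N)$. In particular the seminorms $x\mapsto\big\|\max_{k\le N}|M_\varphi(z^kx)|\big\|_1$ are continuous on $H^1$. If $M_\varphi$ were shift-bounded, they would be uniformly bounded on the unit ball, by the Banach–Steinhaus theorem.

Take $x=(1+z+\dots+z^{n-1})^2/n$, where $n$ is a power of $2$. Then $\|x\|_1=1$, and by (2.1),
$$|M_\varphi(z^{2^p}x)|(z)=n^{-1/2}|x(\omega_pz)|\qquad(|z|=1,\ n\le p<2n).$$
For each $z$ we can choose $p$ so that $\omega_pz$ has an argument $t$ with $|t|\le\pi/n$. Then
$$|x(\omega_pz)|=\frac{\sin^2(nt/2)}{n\sin^2(t/2)}\ge\frac{4n}{\pi^2}.$$
So the maximum over $p$ is everywhere at least $4\sqrt n/\pi^2$, a contradiction for large $n$. ∎

## §3. The spaces $M_d(\mathbb N)$ for arbitrary $d$

**Theorem 3.1.** *For every $d\ge1$, $M_d(\mathbb N)\ne M_{d+1}(\mathbb N)$.*

**Corollary 3.2.** *The norms $|||\ |||_c$, $c\ge1$, are pairwise inequivalent.*

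**Proof.** Combine Theorems 1.1 and 3.1 with the inclusions $M_{2d}\subset M_{d+1}\subset M_d$. ∎

We use the fact that a sum of integers on widely separated scales behaves like their maximum. Fix $L\ge1$, let $I=\{0,\dots,2^L-1\}$, and define on $I^d$
$$F_d(a_1,\dots,a_d)=[\,\max(a_1,\dots,a_d)\text{ is odd}\,].$$
Here $[\,\cdot\,]$ is $1$ or $0$ according as the statement is true or false. This is a form of the odd-max-bit function of complexity theory [Be].

We shall use the following standard rules. The norm $\|\ \|_{(d)}$ is subadditive and submultiplicative, as one sees from direct sums and tensor products of factorizations. Adding a dummy variable does not increase it, since one can insert an identity factor. Nor does it increase under a substitution in each variable separately.

The first lemma transfers $F_d$ to $\mathbb N$. The idea behind it is that powers of a rapidly converging monotone sequence are averages of step functions, and also approximate them. It comes from the fast monotone multipliers of [KLM, §3].

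**Lemma 3.3.** *For an integer $R\ge2$, let*
$$\psi_R(t)=\sum_{k\in I}(-1)^{k+1}\exp(-t/R^{2k+1})\qquad(t\in\mathbb N).$$
*Then $\|\psi_R\|_{M_d}\to\|F_d\|_{(d)}$ as $R\to\infty$, for every $d\ge1$.*

**Proof.** The largest element of $I$ is odd, so
$$F_d(a_1,\dots,a_d)=\sum_{k\in I}(-1)^{k+1}\prod_{r=1}^d[a_r\le k].\tag{3.1}$$
For fixed $t$, the sequence $k\mapsto\exp(-t/R^{2k+1})$ is nondecreasing with values in $[0,1]$. It therefore equals $\sum_{a\in I}\mu_t(a)[a\le k]$, where $\mu_t\ge0$ and $\sum_a\mu_t(a)\le1$. By (3.1),
$$\psi_R(t_1+\dots+t_d)=\sum_{a\in I^d}\mu_{t_1}(a_1)\cdots\mu_{t_d}(a_d)\,F_d(a).$$
Replacing each factor $\zeta_r$ of $F_d$ by $t\mapsto\sum_a\mu_t(a)\zeta_r(a)$, we obtain $\|\psi_R\|_{M_d}\le\|F_d\|_{(d)}$.

Conversely, $\exp(-R^{2a}/R^{2k+1})\to[a\le k]$ as $R\to\infty$. So the functions $\psi_R(R^{2a_1}+\dots+R^{2a_d})$ converge to $F_d$ on the finite set $I^d$, and hence in norm. Their norms are at most $\|\psi_R\|_{M_d}$, which gives $\liminf\|\psi_R\|_{M_d}\ge\|F_d\|_{(d)}$. ∎

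For $d=2$, the next lemma amounts to the logarithmic growth of the triangular projection [KP], and we use the classical tools for that case, dyadic splitting and the Hilbert matrix. The point is that each further variable contributes one more logarithm.

**Lemma 3.4.** *For each $d\ge1$ there is $\delta_d>0$ such that, for all large $L$,*
$$\delta_dL^{d-1}\le\|F_d\|_{(d)}\le d(L+1)^{d-1}.$$

**Proof.** Clearly $\|F_1\|_{(1)}=1$, so let $m=d-1\ge1$.

*Upper bound.* Split $[a<b]$ into $L$ terms, according to the highest binary place at which $a$ and $b$ differ. Each term says that $a$ and $b$ agree above a given place, and have the digits $0$ and $1$ there. It is thus the scalar product of a vector depending on $a$ and a vector depending on $b$, each of which is zero or a member of a fixed orthonormal basis. Hence $[a<b]$ has norm at most $L$, and $[a\ge b]=1-[a<b]$ has norm at most $L+1$. Sorting by the first index at which the maximum is attained, we have
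$$F_d(a)=\sum_{s=1}^d[a_s\text{ is odd}]\prod_{r<s}[a_r<a_s]\prod_{r>s}[a_s\ge a_r],$$
and the bound follows.

*Lower bound.* Let $n=2^{\lfloor(L-1)/m\rfloor}$ and $J=\{0,\dots,n^m-1\}$. Since $2n^m\le2^L$, we may define on $J^{m+1}$
$$G(a_0,\dots,a_m)=F_d(2a_0+1,2a_1,\dots,2a_m)=\prod_{r=1}^m[a_r\le a_0],$$
and $\|G\|_{(d)}\le\|F_d\|_{(d)}$. Given $J\times J$ matrices $A_1,\dots,A_m$, form the matrix
$$B(a_0,a_m)=\sum_{a_1,\dots,a_{m-1}}G(a_0,\dots,a_m)\,A_1(a_0,a_1)\cdots A_m(a_{m-1},a_m).$$
Suppose $G=\zeta_0(a_0)\cdots\zeta_m(a_m)$, and let $D_r=\bigoplus_{a\in J}\zeta_r(a)$. Then $B=D_0(A_1\otimes1)D_1\cdots(A_m\otimes1)D_m$. Hence, in operator norm,
$$\|B\|\le\|G\|_{(d)}\,\|A_1\|\cdots\|A_m\|.\tag{3.2}$$
This is the easy half of the description of multilinear Schur multipliers in [JTT].

Let $A$ be the matrix with entries $1/(x-y)$ for distinct $x,y\in\{0,\dots,n-1\}$ and zero diagonal, and let $A^\Delta$ be its lower triangular part. Hilbert's inequality gives $\|A\|\le\pi$. Testing on the constant vector gives
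$$\|A^\Delta\|\ge\frac1n\sum_{y<x}\frac1{x-y}=\sum_{s=1}^n\Big(\frac1s-\frac1n\Big)\ge\log n-1.$$
Write the elements of $J$ in base $n$, least significant digit first, so that $\ell_2(J)=(\mathbb C^n)^{\otimes m}$. Let $A_r$ act as $A$ on the $r$-th digit and as the identity on the others.

Fix $a_0=(x_1,\dots,x_m)$ and $a_m=(y_1,\dots,y_m)$. Only one term of $B(a_0,a_m)$ can be nonzero, namely the one with
$$a_r=(y_1,\dots,y_r,x_{r+1},\dots,x_m)\qquad\text{for all }r.$$
Its product of matrix entries is $\prod_rA(x_r,y_r)$, which vanishes unless $x_r\ne y_r$ for all $r$. When all these digits differ, the most significant place at which $a_r$ differs from $a_0$ is the $r$-th, so $[a_r\le a_0]=[y_r<x_r]$. Therefore $B=(A^\Delta)^{\otimes m}$. For $n\ge4$, (3.2) now gives
$$\|F_d\|_{(d)}\ge\Big(\frac{\log n-1}{\pi}\Big)^{m}.$$
Since $\log n\sim(L/m)\log2$ as $L\to\infty$, the lemma follows. ∎

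**Proof of Theorem 3.1.** Suppose that $M_d(\mathbb N)=M_{d+1}(\mathbb N)$. By the open mapping theorem there is $C$ with $\|\psi\|_{M_{d+1}}\le C\|\psi\|_{M_d}$ for all $\psi$. Lemma 3.3 then gives $\|F_{d+1}\|_{(d+1)}\le C\|F_d\|_{(d)}$ for every $L$. By Lemma 3.4, $\delta_{d+1}L^d\le Cd(L+1)^{d-1}$ for all large $L$, which is false. ∎
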